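# Groups and fields in theories with NIP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah expected groups to arise naturally in theories without the independence property. We show that in such a theory a group or a field is present as soon as its operation table is. A formula of an NIP theory cuts out the addition table of an infinite abelian group, on a possibly undefinable set of tuples, if and only if the Shelah expansion of some model interprets an infinite abelian group. The same holds for infinite fields. No rank, algebraicity, topology or stability is assumed.

## Annotated Content

§1 Traces and indiscernible sequences

> [We state the two main theorems, and show how to fill several cuts of an indiscernible sequence at once.]

§2 Arrays and their cores

> [A truth value read from the gaps of a two-dimensional indiscernible array is determined by the entries outside the gaps. Hence it is externally definable.]

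§3 Recurrent groups

> [The Hales–Jewett theorem turns a traced group into arrays of this kind.]

§4 Building the group

> [We obtain definable partial bijections, and from their germs a definable group.]

§5 Building the field

> [We apply §4 to the Heisenberg group and recover the scalars.]

§6 Concluding remarks

> [We draw consequences for stable theories, hyperdefinable groups and positive characteristic, and list what is left open.]

## §1 Traces and indiscernible sequences

In [Sh715, §6] Shelah asks how to obtain groups from indiscernible sequences in an NIP theory. The classical group existence theorems start from forking or from algebraic dependence. They include Hrushovski's theorem for stable theories (see [Pi]), its version for simple theories [BTW], and the o-minimal trichotomy [PS].

For NIP theories even the right conclusion is not obvious. Walsberg [Wa2, Theorem A] found a weakly o-minimal structure whose theory interprets no infinite group, although its Shelah expansion interprets the real field. He proposed to replace interpretations by traces [Wa1], [Wa2]. Whatever the Shelah expansion interprets is traced. For fields, he proved a converse in dp-minimal expansions of archimedean ordered groups [Wa2, Theorem B]. Braunfeld and Laskowski [BL] showed that monadically NIP theories trace define no infinite group.

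We prove the converse for abelian groups and for fields in every NIP theory. The groups and fields we obtain are interpretable in the Shelah expansion, and not merely type-definable or hyperdefinable. The difficulty is that the given formula can behave arbitrarily off the given tuples, so that quantifiers cannot be applied to it safely. This is overcome in 2.9.

**1.1 Context.** $T$ is a complete theory with NIP and $\mathfrak C$ is its monster model. The *Shelah expansion* $M^{\rm Sh}$ of a model $M$ has a predicate for each externally definable set, that is, each set $\theta(M,d)$ with $d$ from $\mathfrak C$. Definable sets may use parameters and imaginaries. We fix a nonprincipal ultrafilter on $\omega$, and "for most $l$" refers to it.

**1.2 Definition.** 1) $T$ *traces* a group $H$ if there are a formula $\varphi$ and finite tuples $a_h$ $(h\in H)$ such that $\varphi(a_v,a_w,a_u)$ holds iff $u=v^{-1}w$.

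2) $T$ *traces* a ring $R$ if there are a formula $\varphi$ and finite tuples $a_r$ $(r\in R)$ such that $\varphi(a_x,a_y,a_u,a_v,a_w)$ holds iff $xy+u+v=w$.

3) $\mathrm{Heis}(R)$ is $R^3$ with the product $(x,y,w)(x',y',w')=(x+x',\,y+y',\,w+w'+xy')$.

Parameters of $\varphi$ can be absorbed into the tuples. By compactness, tracing is a condition on finite parts of the operation table. It is implied by trace definability and by local trace definability in Walsberg's sense.

**1.3 Theorem.** 1) *$T$ traces an infinite abelian group iff $M^{\rm Sh}$ interprets an infinite abelian group for some $M\models T$.*

2) *Let $H$ be $\mathbb Z$ or the countably infinite $\mathbb F_p$-vector space, and let $M$ be $\aleph_1$-saturated. Then $T$ traces $H$ iff $H$ embeds in an abelian group interpretable in $M^{\rm Sh}$.*

**1.4 Theorem.** *For a countably infinite integral domain $R$ the following are equivalent:*

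- (a) *$T$ traces $R$;*
- (b) *$T$ traces $\mathrm{Heis}(R)$;*
- (c) *$R$ embeds in a field interpretable in $M^{\rm Sh}$ for some $M\models T$.*

In both theorems, the passage from an interpretation to a trace follows from 1.5(1) by choosing a representative of each class.

**1.5 Fact.** 1) (Shelah [Sh783].) $M^{\rm Sh}$ has NIP, and every subset of $M^n$ definable in it is externally definable in $M$.

2) (Baldwin–Saxl; see [Si3, Theorem 2.13].) For a uniformly definable family of subgroups in an NIP structure there is $n$ such that any finite intersection of members equals the intersection of at most $n$ of those members.

**1.6 Observation.** The following hold in $M^{\rm Sh}$.

1) An ultralimit of members of a uniformly definable family of sets is definable. In particular this applies to directed unions and directed intersections.

2) Any intersection of members of a uniformly definable family of subgroups is definable.

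3) A commuting subset of a definable group lies in a definable abelian subgroup.

4) If $\mathcal N\succ M^{\rm Sh}$ and $N$ is its reduct to the language of $T$, then every set definable in $\mathcal N$ is definable in $N^{\rm Sh}$.

*Proof.* These are known. 1) Write the sets as $\theta(M,c_j,d)$, and let $c$ realize the ultralimit of $\mathrm{tp}(c_j/Md)$. The limit set is $\theta(M,c,d)$.

2) Use (1) and 1.5(2).

3) Take the centre of the centralizer, using (2).

4) A predicate $\theta(M,d)$ agrees, on each finite set, with an instance of $\theta$ with parameters in $M$. This persists in $\mathcal N$, so the predicate is externally definable in $N$. $\square$

**1.7 Definition/Claim.** Two sequences $(u_i)$ and $(u'_i)$ on the same infinite linear order are *interchangeable* if all sequences obtained by choosing $u_i$ or $u_i'$ for each $i$ are indiscernible and have the same type. *Then* every formula $\theta(x,d)$ has the same truth value on $u_i$ and $u_i'$ for all but finitely many $i$.

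*Proof.* Otherwise some choice makes the truth value alternate infinitely often. $\square$

**1.8 Fact.** (Simon [Si1, Theorem 3.30], in the form quoted in [Si2, §3].) Suppose $u^1+u^2+u^3$ is indiscernible, $u^1$ and $u^3$ are infinite without endpoints, and $u^1+u^3$ is indiscernible over $d$. Then the members of $u^2$ satisfying a given formula $\theta(x,d)$ form a finite or cofinite set.

Suppose also that $u^1$ is a sum of two infinite sequences without endpoints. Moving the second into $u^2$, we see that all but finitely many members of $u^2$ give $\theta(x,d)$ the value it has on $u^1$.

**1.9 Claim.** Assume:

- (a) $S=(s_q)_{q\in\mathbb Q}$ is indiscernible, and $s'_q$ is the restriction of $s_q$ to a fixed set of coordinates;
- (b) $\xi_1,\dots,\xi_k$ are distinct irrationals, and $V_1,\dots,V_k$ are infinite well-ordered sequences;
- (c) for each $m$, inserting $V_m$ at $\xi_m$ in $(s'_q)$ gives an indiscernible sequence;
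- (d) each $V_m$ is indiscernible over $S\cup\bigcup_{l\ne m}V_l$.

*Then* the missing coordinates can be added to the members of the $V_m$ so that $S$, with all the $V_m$ inserted, is indiscernible.

*Proof.* Fix a finite tuple $\bar s$ from $S$, and disjoint open intervals $O_m\ni\xi_m$ containing no index of $\bar s$. Put $S_m=(s'_q)_{q\in O_m}$. Let $\bar w_m$ be an increasing $n$-tuple from $S_m$ or from $V_m$. It suffices to show, for every $n$, that $\mathrm{tp}(\bar w_1\dots\bar w_k/\bar s)$ does not depend on these choices.

We prove this by induction on $j$, for the choices which use $V_m$ only when $m\le j$. The case $j=0$ is (a).

For the step, fix the $\bar w_m$ with $m\neq j$, and let $d$ consist of them and $\bar s$. Then $S_j$ is indiscernible over $d$ by the induction hypothesis, and $V_j$ is indiscernible over $d$ by (d). Choose successive disjoint $n$-blocks, of order type $\mathbb Z+\mathbb Z$ in $S_j$ below $\xi_j$, then $\omega$ in $V_j$, then $\mathbb Z$ in $S_j$ above $\xi_j$. By 1.8, each formula over $d$ has the same value on the blocks from $S_j$ as on almost all blocks from $V_j$. So it has that value on all increasing $n$-tuples from $V_j$. $\square$

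**1.10 Claim.** For each formula $\varphi(x,y,z)$ there are $n$ and a parameter-free formula $\chi$, whose arguments are $3n$ pairs $(x,y)$, such that:

- (a) $\chi$ holds of every increasing $3n$-tuple from an infinite indiscernible sequence;
- (b) if $(u_q,u'_q)_{q\in\mathbb Q}$ is indiscernible over $d$ and $\varphi(u_q,d)\wedge\neg\varphi(u_q',d)$ holds, then $\chi$ fails on $(u_1,\dots,u_n,u'_{n+1},\dots,u'_{2n},u_{2n+1},\dots,u_{3n})$.

*Proof.* By 1.8 the following conditions on $d$ and on three $\mathbb Q$-indexed sequences of pairs are inconsistent:

- (i) $u^1+u^2+u^3$ is indiscernible;
- (ii) $u^1+u^3$ is indiscernible over $d$, and $\varphi(\cdot,d)$ holds along $u^1+u^3$ and fails along $u^2$.

Let $\chi$ be a finite part of (i) which contradicts (ii), padded to involve $n$ terms of each sequence. Clause (a) is clear. For (b), take $u^1,u^2,u^3$ from $u,u',u$ on three successive open intervals. Then (ii) holds, so $\chi$ fails. $\square$

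## §2 Arrays and their cores

We shall code a group element by an array with a rational part and five gaps. The code carries much irrelevant information, and the rational part does not determine what lies in the gaps. We show that one particular truth value, computed in the gaps, does depend only on the rational part. No group is involved yet.

**2.1 Context.** In §§2–4 the language is countable. This is harmless, as only the symbols of one formula $\varphi$ will be used. Fix $\chi$ and $n$ from 1.10.

The order $I$ of *rows* is $\mathbb Q$ with copies $U_1<U_2<U_3$ of $\omega$ inserted at three distinct irrationals. The order $J$ of *columns* is $\mathbb Q$ with copies $J_1<J_2$ of $\omega_1$ inserted at two distinct irrationals.

**2.2 Definition.** 1) An *array* is a family $e=(e_{t,i})_{t\in J,\,i\in I}$ of finite tuples of a fixed length. Its columns are $e_t=(e_{t,i})_{i\in I}$. Its *core* $e^\circ$ is its restriction to $\mathbb Q\times\mathbb Q$.

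2) A *re-indexing* moves finitely many indices within $U_1,U_2,U_3,J_1,J_2$, preserving their order, and fixes the rational indices. A family of arrays is *homogeneous over $A$* if re-indexing never changes the type over $A$ of finitely many entries. It is then also homogeneous over $A$ together with its cores.

3) An array $e$ is a *letter* over an array $b$ if:

- (L1) the rows of the pair $(b,e)$ form an indiscernible sequence, and so do its columns;
- (L2) $(b_t)_{t\in J}$ and $(e_t)_{t\in J}$ are interchangeable;
- (L3) for $t<s$, the sequences $(b_{t,i},b_{s,i})_{i\in I}$ and $(e_{t,i},e_{s,i})_{i\in I}$ are interchangeable.

4) A *system* is a homogeneous family consisting of a base $b$ and finitely many letters over $b$.

**2.3 Observation.** Given a small family of arrays and a small set $A$, there is a family with the same cores which is homogeneous over $A$ and has the following property. It satisfies each formula over $A$ all of whose re-indexings hold in the old family.

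In particular letters remain letters. A subfamily that was already homogeneous over $A$ and all the cores keeps its type over them. After applying an automorphism we may assume that this subfamily is unchanged.

*Proof.* Use the product Ramsey theorem and compactness. $\square$

**2.4 Definition.** 1) For $I$-indexed families $\alpha,\beta$, let $\langle\alpha,\beta\rangle_m$ be the global type consisting of the formulas satisfied by $(\alpha_i,\beta_i)$ for most $i\in U_m$. For an automorphism $\sigma$ of $\mathfrak C$ we have $\sigma\langle\alpha,\beta\rangle_m=\langle\sigma\alpha,\sigma\beta\rangle_m$.

2) Given such types $p_1,p_2,p_3$, evaluate $\chi$ on $n$ pairs from each of the three sequences. Apply "for most $i$" to the $3n$ indices, with the last index innermost. Call the resulting truth value $\chi[p_1,p_2,p_3]$. It is the value of $\chi$ in a product of these invariant types. So it depends only on the types, and it is unchanged when one automorphism is applied to all three.

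3) For letters in a system, and $t\in J_1$, $s\in J_2$, put
$$\mathrm{val}(e^1,f^1;e^2,f^2;e^3,f^3)=\chi\big[\langle e^1_t,f^1_s\rangle_1,\ \langle e^2_t,f^2_s\rangle_2,\ \langle e^3_t,f^3_s\rangle_3\big].$$
By homogeneity this does not depend on $t$ or $s$. It equals the value of $\chi$ on any increasing $n$-tuples of rows from $U_1,U_2,U_3$.

In 2.5–2.9 we work in a system, and $t\in J_1$, $s\in J_2$.

**2.5 Observation.** Let $e,f$ be letters. Then:

1) $\langle e_t,e_s\rangle_m=\langle f_t,f_s\rangle_m$.

2) $e_s$ and $f_s$ have the same type over the set of all entries in the columns from $J_1$.

3) For countable $B$, we have $e_t\equiv_B f_t$ for all but countably many $t\in J_1$.

Clauses (2) and (3) also hold with $J_1$ and $J_2$ exchanged.

*Proof.* Compare both letters with $b$, using 1.7 together with (L3) for (1) and (L2) for (2) and (3). For (2), note also that the columns from $J_2$ are indiscernible over that set. $\square$

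**2.6 Claim.** If the letters $e,e'$ agree on $\mathbb Q\times U_m$, *then* for every letter $f$
$$\langle e_t,f_s\rangle_m=\langle e'_t,f_s\rangle_m\qquad\text{and}\qquad\langle f_t,e_s\rangle_m=\langle f_t,e'_s\rangle_m .$$

*Proof.* Restrict all columns to $U_m$. Apply 1.9 to the rational columns of $(b,e)$, inserting the $J_1$-columns of $(b,e)$ and the $J_2$-columns of $(b,e')$. The result is indiscernible. So $(b_t,e_t,b_s,e'_s)$ has the same type as $(b_t,e_t,b_s,e_s)$, and by (L3) we get $\langle e_t,e'_s\rangle_m=\langle b_t,b_s\rangle_m$. Hence
$$\langle e_t,e'_s\rangle_m=\langle e'_t,e'_s\rangle_m=\langle e_t,e_s\rangle_m .$$
By 2.5(2) we may replace $e'_s$ by $f_s$ in the first equality. Likewise we may replace $e_t$ by $f_t$ in $\langle e_t,e'_s\rangle_m=\langle e_t,e_s\rangle_m$. $\square$

The next claim is the heart of the matter. Changing a letter in one gap of rows can be compensated by an automorphism whose effect in the other two gaps is invisible.

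**2.7 Claim.** Suppose $e,e'$ agree on $\mathbb Q\times U_l$ for both $l\neq m$. *Then* replacing $e$ by $e'$ as $e^m$, or as $f^m$, does not change $\mathrm{val}(e^1,f^1;e^2,f^2;e^3,f^3)$.

*Proof.* We treat $m=1$ and $e^1=e$. The other cases are the same, with $J_1$ and $J_2$ exchanged for $f^m$.

Fix $s\in J_2$, and let $A$ be the set of all entries in the columns from $J_1$. By 2.5(2) there are $\sigma,\tau\in\mathrm{Aut}(\mathfrak C/A)$ with
$$\sigma(e_s)=f^1_s,\qquad \tau(f^1_s)=\sigma(e'_s).$$
Put $\beta^l=\tau(f^l_s)$ for $l=1,2,3$. For every $t\in J_1$, 2.5(1) gives
$$\langle e'_t,\beta^1\rangle_1=\sigma\langle e'_t,e'_s\rangle_1=\sigma\langle e_t,e_s\rangle_1=\langle e_t,f^1_s\rangle_1.\tag{1}$$

Now let $l\in\{2,3\}$. By 2.6,
$$\langle f^1_t,\beta^1\rangle_l=\sigma\langle f^1_t,e'_s\rangle_l=\sigma\langle f^1_t,e_s\rangle_l=\langle f^1_t,f^1_s\rangle_l .$$
Using 2.5(1) twice, we deduce
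$$\langle f^l_t,\beta^l\rangle_l=\tau\langle f^l_t,f^l_s\rangle_l=\tau\langle f^1_t,f^1_s\rangle_l=\langle f^1_t,\beta^1\rangle_l=\langle f^1_t,f^1_s\rangle_l=\langle f^l_t,f^l_s\rangle_l .$$

This holds for every $t\in J_1$. As $J_1$ is uncountable, 2.5(3) lets us choose $t$ so that $e^l_t$ and $f^l_t$ have the same type over $\beta^lf^l_s$ for $l=2,3$. For this $t$,
$$\langle e^l_t,\beta^l\rangle_l=\langle e^l_t,f^l_s\rangle_l\qquad(l=2,3).\tag{2}$$

By (1) and (2), $\tau$ maps the triple
$$\big(\langle e'_t,f^1_s\rangle_1,\ \langle e^2_t,f^2_s\rangle_2,\ \langle e^3_t,f^3_s\rangle_3\big)$$
to the same triple with $e$ in place of $e'$. So the two values agree. $\square$

**2.8 Claim.** Suppose $e^\circ=e'^\circ$, and fix $m$. *Then* the system can be enlarged by a letter $e^*$ which agrees with $e'$ on $\mathbb Q\times U_m$ and with $e$ on $\mathbb Q\times(I\setminus U_m)$.

*Proof.* This prescribes $e^*$ on the rational columns. Apply 1.9 to the rows of $(b,e^*)$ restricted to those columns. They form an indiscernible sequence, so $(b,e^*)$ and $(b,e)$ have the same type on $\mathbb Q\times I$.

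In particular $(b_q,e^*_q)_{q\in\mathbb Q}$ is indiscernible. Apply 1.9 to it, with $s'_q=b_q$, inserting the columns of $b$ from $J_1$ and $J_2$. This extends $e^*$ to $J\times I$ with $(b,e^*)\equiv(b,e)$, so $e^*$ is a letter. In both applications, 1.9(c) holds by (L1) and 1.9(d) holds by homogeneity.

Finally, use 2.3 to make the enlarged family homogeneous without changing the old system. $\square$

**2.9 Main Claim.** In any system, $\mathrm{val}$ depends only on the cores of its six arguments.

*Proof.* Change one argument at a time. Suppose $e$ occurs as $e^m$ or $f^m$, and $e'$ has the same core. Take $e^*$ from 2.8. By 2.7 we may replace $e$ by $e^*$. By 2.6 we may then replace $e^*$ by $e'$. $\square$

For arrays $p,q$, let $[p,q]$ be the array which agrees with $q$ on the rows in $U_2$ and with $p$ on the other rows.

**2.10 Conclusion.** Fix $b$. There are formulas $\psi(x_1,x_2,x_3,x_4)$ and $\rho(x)$ with parameters from $b$ such that:

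- (a) in any system with base $b$, $\psi(e^\circ,f^\circ,e'^\circ,f'^\circ)$ holds iff $\mathrm{val}(e,f;e',f';e,f)$ is true;
- (b) the core of every letter over $b$ satisfies $\rho$;
- (c) if $x,h$ satisfy $\rho$, and $p,q,p',q',r$ are letters which together with $b$ are homogeneous over $xh$, then:
  - ($\alpha$) if the sequences of columns of $[p,q]$ and $[p',q']$ are interchangeable, then $\psi(x,p^\circ,h,q^\circ)\leftrightarrow\psi(x,p'^\circ,h,q'^\circ)$;
  - ($\beta$) if $(p_{t,i},q_{s,i})_i$ and $(p'_{t,i},q'_{s,i})_i$ are interchangeable for all $t<s$, then $\psi(p^\circ,q^\circ,h,r^\circ)\leftrightarrow\psi(p'^\circ,q'^\circ,h,r^\circ)$.

*Proof.* Let $\varepsilon$ be a truth value. Consider the quadruples of letters $(e,f,e',f')$ over $b$ such that $\chi$, evaluated as in $\mathrm{val}(e,f;e',f';e,f)$, has value $\varepsilon$ for all choices of $t\in J_1$, $s\in J_2$ and increasing tuples of rows from $U_1,U_2,U_3$. Let $Y_\varepsilon$ be the set of quadruples of their cores. It is type-definable over $b$.

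The two sets $Y_\varepsilon$ are disjoint. Otherwise 2.3, applied to $b$ and eight witnessing letters, gives a system contradicting 2.9. A formula $\psi$ separating them satisfies (a).

Next we prove (c) when $x,h$ are cores of letters $e,e'$. By 2.3 we may assume that $b,e,e',p,q,p',q',r$ form a system. In case ($\alpha$), the columns $[p,q]_s$ and $[p',q']_s$ have the same type over $e_te'_t$, by 1.7 and homogeneity. In case ($\beta$), we have $\langle p_t,q_s\rangle_m=\langle p'_t,q'_s\rangle_m$. In both cases the two values of $\mathrm{val}$ agree, and (a) applies.

The set of cores of letters is type-definable over $b$. The other hypotheses of (c) are also type-definable over $b$. By compactness, a single formula $\rho$ true of all cores suffices. $\square$

## §3 Recurrent groups

We now produce letters from a traced group. The tuples $a_h$ may be coloured arbitrarily, so a Ramsey theorem is needed. For use in 6.2, we allow $\varphi$ to detect only some of the false equations.

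**3.1 Definition.** Let $H$ be a countable group, and let $D\subseteq H\setminus\{1\}$ be closed under conjugation.

1) $T$ *traces* $(H,D)$ if there are $\varphi$ and $(a_h)_{h\in H}$ such that $\varphi(a_v,a_w,a_u)$ holds when $u=v^{-1}w$ and fails when $u^{-1}v^{-1}w\in D$.

2) $(H,D)$ is *recurrent* if the following holds for every $k$, every finite $S\subseteq H$ and every finite colouring of $H^k$. There are $u\in H^k$ and an endomorphism $\pi$ of $H$ such that $\pi(D)\subseteq D$ and $u\cdot\pi(S)^k$ is monochromatic.

If $D$ is omitted, it is $H\setminus\{1\}$.

**3.2 Claim.** Let $R$ be a countably infinite integral domain.

1) $(R,+)$ is recurrent.

2) $(\mathbb Z[t],+)$ is recurrent with $D$ the set of polynomials with leading coefficient $\pm1$.

3) $\mathrm{Heis}(R)$ is recurrent.

*Proof.* We use the following form of Gallai's theorem.

$(*)$ Given a finite $F\subseteq R^k$ and a number of colours, there are finite $Z\subseteq R^k$ and $\Sigma\subseteq R\setminus\{0\}$ such that every colouring of $Z$ is constant on some $u+sF\subseteq Z$ with $s\in\Sigma$.

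To see this, take $N$ large and choose $s_1,\dots,s_N\in R$ with no nonempty subsum equal to zero. Colour $(f_1,\dots,f_N)\in F^N$ by the colour of $\sum s_jf_j$. A monochromatic combinatorial line [HJ] gives $u$ and $s$.

Part (1) follows, with $\pi$ multiplication by $s$. For (2) take $s_j=t^j$, so that $s$ is monic.

Part (3) is an instance of nilpotent recurrence [BeLe], but it has a direct proof. Let $c$ colour $\mathrm{Heis}(R)^k=(R^k)^3$. We may assume $S=S_0^3$ with $0\in S_0$. Take $Z,\Sigma$ from $(*)$ for $F=S_0^k$.

Colour $(\eta,\zeta)\in R^{2k}$ by the function $\xi\mapsto c(\xi,\eta,\zeta)$ on $Z$. By $(*)$ there are $(\eta,\zeta)$ and $s'\ne0$ such that this function is the same at all points
$$(\eta,\zeta)+s'\,(y,\ sw+\xi y)\qquad(y,w\in F,\ s\in\Sigma,\ \xi\in Z),$$
where products of vectors are coordinatewise. Next choose $\xi\in Z$ and $s\in\Sigma$ such that $c(\cdot,\eta,\zeta)$ is constant on $\xi+sF\subseteq Z$.

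The map $\pi(x,y,w)=(sx,s'y,ss'w)$ is an injective endomorphism. For $x,y,w\in F$,
$$(\xi,\eta,\zeta)\cdot\pi(x,y,w)=\big(\xi+sx,\ \eta+s'y,\ \zeta+s'(sw+\xi y)\big).$$
This has colour $c(\xi+sx,\eta,\zeta)=c(\xi,\eta,\zeta)$. $\square$

For the rest of this section, $(H,D)$ is recurrent and is traced by $\varphi$. Let

- $F_1$ be free on $\mathsf x_j$, for $j$ in the disjoint union of $I$ and $J$;
- $F_2$ be free on $\mathsf y_l$ $(l<\omega)$;
- $F_3$ be free on $\mathsf z_r$ $(r<\omega)$.

Put $\Gamma_3=H$, $\Gamma_2=F_3*H$, $\Gamma_1=F_2*F_3*H$ and $\Gamma=F_1*\Gamma_1$.

**3.3 Claim.** There are tuples $(a_w)_{w\in\Gamma}$ such that:

- (a) $\varphi(a_v,a_w,a_u)$ holds if $u=v^{-1}w$, and fails if $u^{-1}v^{-1}w$ is conjugate to an element of $D$;
- (b) for $m=1,2,3$, the type of $(a_w)_{w\in F_1*\dots*F_m}$ does not change if, in the indices $w$, the generators of $F_m$ are multiplied on the right by arbitrary, independently chosen elements of $\Gamma_m$;
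- (c) types are unchanged under order-preserving changes of the indices within each of the four families $(\mathsf x_i)_{i\in I}$, $(\mathsf x_t)_{t\in J}$, $(\mathsf y_l)$, $(\mathsf z_r)$.

*Proof.* We adjoin $F_1,F_2,F_3$ in this order. Suppose we have a family on $\Lambda*H$, where $\Lambda=F_1*\dots*F_{m-1}$, satisfying (a) and the earlier instances of (b) for this group.

Consider homomorphisms $\theta:\Lambda*F_m*H\to\Lambda*H$ which fix $\Lambda$, map $F_m*H$ into $H$, and map $D$ into $D$. Every pullback $(a_{\theta(w)})_w$ satisfies (a) and the earlier instances of (b).

A finite part of the new instance of (b) involves $k$ generators of $F_m$, finitely many words and formulas, and multipliers from a finite $S\subseteq H$ containing $1$. Colour $u\in H^k$ by the truth values of these formulas when $u$ is substituted for the $k$ generators. Recurrence gives $u$ and $\pi$. If $\theta$ sends the generators to $u$ and restricts to $\pi$ on $H$, then the pullback satisfies this finite part. Compactness completes the step.

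Finally, (a) and (b) are preserved by order-preserving changes of the generators. So the product Ramsey theorem and compactness give (c). $\square$

For $g\in\Gamma_1$ define an array by
$$e^g_{t,i}=a_{\mathsf x_i\,g\,\mathsf x_t^{-1}},$$
and put $b=e^1$.

**3.4 Claim.** Let $g,k,k',y\in\Gamma_1$.

1) For $t<s$, the sequences $(e^k_{t,i},e^{k'}_{s,i})_i$ and $(e^{gk}_{t,i},e^{gk'}_{s,i})_i$ are interchangeable.

2) The sequences of columns of $[e^1,e^y]$ and $[e^g,e^{yg}]$ are interchangeable.

3) Each $e^g$ is a letter over $b$, and the family $(e^g)_{g\in\Gamma_1}$ is homogeneous.

4) If $g\in\Gamma_2$, then $(e^{\mathsf y_l})_l$ is interchangeable with $(e^{\mathsf y_lg})_l$, and $(e^{\mathsf y_l^{-1}})_l$ with $(e^{g\mathsf y_l^{-1}})_l$. If $g\in H$, then $(e^{\mathsf z_r})_r$ is interchangeable with $(e^{\mathsf z_rg})_r$.

5) $\mathrm{val}(e^k,e^1;e^{yk},e^y;e^k,e^1)$ is true. If $g\in D$, then $\mathrm{val}(e^{gk},e^1;e^{yk},e^y;e^{gk},e^1)$ is false.

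*Proof.* By 3.3(b) for $m=1$, every array
$$\big(a_{\mathsf x_i\,g_i\,g'_t\,\mathsf x_t^{-1}}\big)_{t,i}\qquad(g_i,g'_t\in\Gamma_1)$$
has the same type as $b$. By 3.3(c), the rows and the columns of $b$ are indiscernible.

For (1), take $g_i\in\{1,g\}$, $g'_t=k$ and $g'_s=k'$. For (2), take $g'_t\in\{1,g\}$, with $g_i=y$ on $U_2$ and $g_i=1$ elsewhere. Part (3) follows from 3.3(c), from (1) with $k=k'=1$, and from (2) with $y=1$. Part (4) is 3.3(b) for $m=2,3$, together with 3.3(c).

For (5), part (1) gives $\langle e^{yk}_t,e^y_s\rangle_2=\langle e^k_t,e^1_s\rangle_2$. So the first value is true by 1.10(a). For the second, put
$$u_i=(e^{gk}_{t,i},e^1_{s,i}),\qquad u'_i=(e^{yk}_{t,i},e^y_{s,i}).$$
The indices $(v,w)$ of $u_i$ satisfy $v^{-1}w=\delta:=\mathsf x_tk^{-1}g^{-1}\mathsf x_s^{-1}$. Those of $u_i'$ satisfy $v^{-1}w=\delta':=\mathsf x_tk^{-1}\mathsf x_s^{-1}$. Since $\delta^{-1}\delta'=\mathsf x_sg\,\mathsf x_s^{-1}$, we have $\varphi(u_i,a_\delta)\wedge\neg\varphi(u'_i,a_\delta)$. By 3.3(c), $(u_i,u'_i)_i$ is indiscernible over $a_\delta$. Now apply 1.10(b). $\square$

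## §4 Building the group

The formula $\psi(k,w,h,y)$ of §2 should be read as "$k^{-1}w=h^{-1}y$". Its invariance properties in 2.10(c) hold on a whole definable set, so we may quantify over that set. This yields definable partial bijections. As in the Weil–Hrushovski construction we pass to their germs. We then obtain a group as the stabilizer of an externally definable set of germs.

**4.1 Theorem.** *Suppose $(H,D)$ is recurrent and is traced by $T$. Let $M\models T$ be $\aleph_1$-saturated. Then there are a group $G$ interpretable in $M^{\rm Sh}$ and a homomorphism $H\to G$ whose kernel is disjoint from $D$.*

Take the letters $e^g$ of §3. As $\Gamma_1$ is countable, we may assume that all their cores lie in $M$. By 2.3 we may also assume that the family is homogeneous over $M$. This does not change its type, so 3.4 still holds.

Take $\psi$ and $\rho$ from 2.10. They involve only finitely many coordinates of a core. Let $\hat g$ be the restriction of the core of $e^g$ to those coordinates, and let $X=\rho(M)$. Thus $\hat g\in X$ for all $g\in\Gamma_1$.

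From now on "definable" means definable in $M^{\rm Sh}$. By 1.5(1), Claim 1.7 applies to definable sets.

By 2.10(c) and 3.4(1),(2), the following hold for all $x,h\in X$ and $g,k,y\in\Gamma_1$:
$$\psi(x,\hat 1,h,\hat y)\leftrightarrow\psi(x,\hat g,h,\widehat{yg}),\tag{3}$$
$$\psi(\hat k,\hat 1,h,\hat y)\leftrightarrow\psi(\widehat{gk},\hat g,h,\hat y).\tag{4}$$

**4.2 Claim.** There are a definable set $\Omega$, a definable map $x\mapsto[x]$ from $X$ to $\Omega$, and a definable family $(f_w)_{w\in W}$ of partial injections of $\Omega$, where $W\subseteq X$, such that:

- (a) for $g\in\Gamma_2$ and $k\in\Gamma_1$, we have $\hat g\in W$ and $f_{\hat g}[\hat k]=[\widehat{gk}]$;
- (b) for $g\in D$ and $k\in\Gamma_1$, we have $[\widehat{gk}]\ne[\hat k]$.

*Proof.* For pairs from $X$, write $(x,w)\,E\,(x',w')$ if for most $l$
$$\forall h\in X\ \big(\psi(x,w,h,\hat{\mathsf y}_l)\leftrightarrow\psi(x',w',h,\hat{\mathsf y}_l)\big).$$
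This is an equivalence relation, and it is definable by 1.6(1).

Let $x\,E_w\,x'$ mean $(x,w)E(x',w)$. Put $\Omega=X/E_{\hat 1}$ and $W=\{w\in X:E_w=E_{\hat 1}\}$. For $w\in W$ define
$$f_w[x]=[x']\iff(x,\hat 1)\,E\,(x',w).$$
Since $E_w=E_{\hat 1}$, this is a well-defined partial injection.

Let $g\in\Gamma_2$. By 3.4(4) and 1.7, we may replace $\hat{\mathsf y}_l$ by $\widehat{\mathsf y_lg}$ in the definition of $E_{\hat g}$. By (3), the resulting condition is the definition of $E_{\hat 1}$. Hence $\hat g\in W$. The rest of (a) is (4).

For (b), take $h=\widehat{\mathsf y_lk}$ for each $l$, and use 3.4(5) and 2.10(a). $\square$

*Proof of 4.1.* Write $f_g$ for $f_{\hat g}$, and put $c_l=[\widehat{\mathsf y_l^{-1}}]$. Let $p$ be the ultrafilter of definable sets $S\subseteq\Omega$ which contain $c_l$ for most $l$. By 1.6(1), membership in $p$ is a definable condition within any definable family.

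For $g\in\Gamma_2$ we have $f_g(c_l)=[\widehat{g\mathsf y_l^{-1}}]$. So 3.4(4) shows that, for every definable $S$,
$$S\in p\iff f_g^{-1}(S)\in p\iff f_g(S)\in p.\tag{5}$$

*Step 1: a local group of germs.* A *word* is a composite of maps $f_w^{\pm1}$. For words $u,u'$ let $S_{u,u'}$ be the set where both are defined and equal. Write $u\equiv u'$ if $S_{u,u'}\in p$.

Let $W_0$ be the set of $w\in W$ such that $f_w$ satisfies (5) for all sets $S_{u,u'}$ with $u,u'$ of length at most $20$. This set is definable, and it contains $\hat g$ for every $g\in\Gamma_2$.

From now on, words have their parameters in $W_0$. If $f$ is a word of length one, then $S_{uf,u'f}=f^{-1}(S_{u,u'})$. By induction on length, it follows that for words of length at most $20$:

- every word is defined on a set in $p$, and $uu^{-1}\equiv u^{-1}u\equiv1$;
- $\equiv$ is an equivalence relation, and $u\equiv u'$ implies $vuv'\equiv vu'v'$.

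So ordinary group calculations are valid as long as no longer words occur, and none will occur below. Evaluating at the points $c_l$, we see that $f_1\equiv1$ and $f_gf_{g'}\equiv f_{gg'}$ for $g,g'\in\Gamma_2$.

*Step 2: an invariant set.* Call a word $u$ of length at most $10$ *good* if, for most $r$, there is $w\in W_0$ with $f_{\mathsf z_r}u\equiv f_w$. Goodness is definable by 1.6(1), and it is $\equiv$-invariant. A good word is equivalent to one of the form $f_{\mathsf z_r}^{-1}f_w$. Hence the $\equiv$-classes of good words form a definable set $Y$, and each is represented by a word of length two. Clearly $1\in Y$.

Let $g\in H$ and $u\in Y$. The definable set
$$\{w'\in W_0: f_{w'}u\equiv f_w\text{ for some }w\in W_0\}$$
contains $\hat{\mathsf z}_r$ for most $r$. By 3.4(4) it contains $\widehat{\mathsf z_rg}$ for most $r$. Since $f_{\mathsf z_r}f_gu\equiv f_{\mathsf z_rg}u$, the word $f_gu$ is good. Thus $f_gY\subseteq Y$ for all $g\in H$.

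*Step 3: its stabilizer.* Let
$$G=\{u\in Y:\ uY\subseteq Y\text{ and }u^{-1}Y\subseteq Y\}.$$
This set is definable. If $u,v\in G$, then $uv\in uY\subseteq Y$ and $u^{-1}=u^{-1}\cdot1\in Y$. Both $uv$ and $u^{-1}$ satisfy the two inclusions. So $G$ is a definable group.

By Step 2, $g\mapsto f_g$ is a homomorphism $H\to G$. If $g\in D$, then $f_g(c_l)\ne c_l$ for all $l$ by 4.2(b), so $f_g\not\equiv1$. $\square$

*Proof of 1.3.* The groups in (2) are the additive groups of $\mathbb Z$ and $\mathbb F_p[t]$. So (2) follows from 3.2(1), 4.1 and 1.6(3).

For (1), if $T$ traces an infinite abelian group, then by compactness it traces every ultrapower of that group. Some ultrapower contains one of the groups in (2). $\square$

## §5 Building the field

In 1.4, (a) implies (b), because each coordinate of the Heisenberg product is an instance of $xy+u+v=w$. If (b) holds, then by 3.2(3) and 4.1 the group $\mathrm{Heis}(R)$ embeds in a group interpretable in some $M^{\rm Sh}$. It remains to prove the following claim.

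The idea of recovering scalars from a commutator map goes back to Mal'cev; see also [My]. Here the ambient group may be much larger than $\mathrm{Heis}(R)$. We replace the usual finiteness assumptions by 1.6(2).

**5.1 Claim.** If $\mathrm{Heis}(R)$ embeds in a group definable in $M^{\rm Sh}$, *then* $R$ embeds in a field interpretable in $N^{\rm Sh}$ for some $N\succ M$.

*Proof.* *Step 1: a bi-additive map.* Let $G_1$ be the centralizer of the centre of $\mathrm{Heis}(R)$, and let $C$ be the centre of $G_1$. Both are definable by 1.6(2). The image of $\mathrm{Heis}(R)$ in $G_1/C$ is abelian, so it lies in a definable abelian subgroup $V$.

Write $V$ and $C$ additively. The commutator induces a definable bi-additive map $\beta:V\times V\to C$. The three coordinates of $\mathrm{Heis}(R)$ give additive maps $X,Y:R\to V$ and an injective additive map $Z:R\to C$, with
$$\beta(Xr,Ys)=Z(rs).$$

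Add a sort for $R$, together with $X,Y,Z$, and pass to an $\aleph_1$-saturated elementary extension. Keep the names $V,C,\beta,X,Y,Z$. Let $R^*$ be the extended ring, and let $N$ be the extension of $M$. By 1.6(4), $V$, $C$ and $\beta$ are definable in $N^{\rm Sh}$, which is where we now work.

By 1.5(2) and saturation there are $s_1,\dots,s_k\in R^*$ such that, for $v\in V$,
$$\beta(Xs_j,v)=0\text{ for all }j\le k\ \Longrightarrow\ \beta(Xs,v)=0\text{ for all }s\in R.\tag{6}$$
Let $R'$ be the countable ring generated by $R$ and the $s_j$.

*Step 2: a faithful module.* For $r\in R$ put
$$\Delta_r=\{(v,v')\in V^2:\ \beta(Xs,v')=\beta(X(rs),v)\text{ for all }s\in R'\}.$$
Let $W$ be the intersection, over $r\in R$, of the first projections of the subgroups $\Delta_r$.

By saturation, the projection of $\Delta_r$ is the intersection of the projections of the subgroups given by finitely many of its equations. By 1.5(2), boundedly many equations suffice in each case. So $W$ is an intersection of uniformly definable subgroups, and it is definable by 1.6(2). The same is true of
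$$W_0=\{v\in W:\beta(Xs,v)=0\text{ for all }s\in R\}.$$
Put $A=W/W_0$.

Suppose $(v,v')\in\Delta_r$ and $(v,v'')\in\Delta_{r'r}$. For $s\in R'$ we have
$$\beta(Xs,v'')=\beta(X(r'rs),v)=\beta(X(r's),v'),$$
so $(v',v'')\in\Delta_{r'}$. Hence if $v\in W$ and $(v,v')\in\Delta_r$, then $v'\in W$. Moreover $v'\in W_0$ when $v\in W_0$.

It follows that $\Delta_r$ induces an endomorphism of $A$, and that this makes $A$ an $R$-module. The module is faithful. Indeed $(Y1,Yr)\in\Delta_r$ for every $r$, and $\beta(X1,Yr)=Zr\neq0$ when $r\ne0$.

*Step 3: a definable group of endomorphisms.* For $u\in V^k$ consider the relation between $v,v'\in W$ given by
$$\beta(Xs_j,v')=\beta(u_j,v)\qquad(j\le k).$$
By (6), $v$ determines $v'$ modulo $W_0$. Consider those $u$ for which every $v\in W$ has such a $v'$, with $v'\in W_0$ whenever $v\in W_0$. They form a definable subgroup of $V^k$. Each induces an endomorphism of $A$, which depends additively on $u$.

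We thus obtain a definable additive group $\mathcal E$ of endomorphisms of $A$. It contains $R$, because $u=(X(rs_j))_{j\le k}$ induces multiplication by $r$.

*Step 4: a ring.* Put
$$\mathcal E_1=\{\lambda\in\mathcal E:\lambda r\in\mathcal E\text{ for all }r\in R\},\qquad \mathcal R_0=\{\lambda\in\mathcal E_1:\mathcal E_1\lambda\subseteq\mathcal E_1\}.$$
The group $\mathcal E_1$ is definable by 1.6(2). We have $R\subseteq\mathcal E_1$ and $\mathcal E_1R\subseteq\mathcal E_1$. So $\mathcal R_0$ is a definable ring containing $R$. By 1.6(2) again, the centre $\mathcal R$ of the centralizer of $R$ in $\mathcal R_0$ is a definable commutative ring containing $R$.

*Step 5: a field.* Choose a prime ideal $P$ of $\mathcal R$ disjoint from the multiplicative set $R\setminus\{0\}$. Prime ideals are externally definable, as observed by Johnson [Jo]. Indeed, $\mathcal R\setminus P$ is the directed union of the sets $\{x:x\text{ divides }s\}$ for $s\notin P$, so 1.6(1) applies.

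Thus $\mathcal R/P$ is a definable integral domain containing $R$. Its field of fractions is interpretable. This proves 5.1, and with it 1.4. $\square$

## §6 Concluding remarks

**6.1 Conclusion.** A stable theory traces an infinite abelian group iff it interprets one. It traces an infinite integral domain iff it interprets an infinite field. In particular, the theory of nonabelian free groups traces no infinite integral domain.

*Proof.* In a stable theory, externally definable sets are definable. The theory of free groups is stable [Se] and interprets no infinite field [Sk]. $\square$

**6.2 Conclusion.** Suppose an abelian group $A$ of unbounded size is hyperdefinable in $\mathfrak C$. *Then* $M^{\rm Sh}$ interprets an infinite abelian group for every $\aleph_1$-saturated $M$.

*Proof.* On representatives, the relation $[y]-[x]=[z]$ is defined by a small set $\Phi$ of formulas, which we may take to be closed under conjunction. For $\varphi\in\Phi$ let $B_\varphi\subseteq A$ consist of the elements $\pm([y]-[x]-[z])$, where $x,y,z$ are representatives satisfying $\varphi$. By compactness, $\bigcap_\varphi(B_\varphi-B_\varphi)=\{0\}$.

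If countably many translates of each $B_\varphi$ covered $A$, we would get $|A|\le\aleph_0^{|\Phi|}$. So for some $\varphi$ we can choose elements $g_n\notin B_\varphi+\langle g_0,\dots,g_{n-1}\rangle$ for all $n<\omega$.

Map $\mathbb Z[t]$ additively to $A$ by $t^n\mapsto g_n$, and choose representatives of the images. Then $\varphi$ traces the pair $(\mathbb Z[t],D)$ of 3.2(2). The homomorphism given by 4.1 is injective on $\{t^n:n<\omega\}$. Now apply 1.6(3). $\square$

**6.3 Conclusion.** 1) If $T$ traces a nonabelian torsion-free nilpotent group, then some $M^{\rm Sh}$ interprets a field of characteristic $0$.

2) If $T$ traces an infinite integral domain of characteristic $p$, for example $\mathbb F_p[t]$, then it traces $\mathbb F_p^{\rm alg}$. In particular $T$ is not distal.

*Proof.* 1) Such a group contains $\mathrm{Heis}(\mathbb Z)$.

2) By 1.4, some $M^{\rm Sh}$ interprets an infinite field of characteristic $p$. This field has NIP, so it contains $\mathbb F_p^{\rm alg}$ by [KSW, Corollary 4.5]. Point–line incidence over $\mathbb F_p^{\rm alg}$ violates the strong Erdős–Hajnal property of distal structures [CS, §6]. $\square$

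Walsberg [Wa0] excluded distality when all definable sets of an infinite field of characteristic $p$ are traced. In 6.3(2) one relation suffices, even though $\mathbb F_p(t)$ satisfies incidence bounds of distal type [BM].

**6.4 Discussion.** Theorem 1.3 gives an exact criterion for the appearance of infinite abelian groups in Shelah expansions. By [Wa2, Theorem A], the Shelah expansion cannot be omitted from 1.3 or 1.4. We have not answered Question 6.6 of [Sh715] as posed, which starts from two weakly perpendicular types. We also leave the following questions open.

**6.5 Question.** If $T$ traces an arbitrary infinite group, does some $M^{\rm Sh}$ interpret an infinite group? By 1.3 and compactness, the remaining case is that of groups whose abelian subgroups have bounded finite size.

**6.6 Question.** If $T$ trace defines an infinite ordered abelian group, does some $M^{\rm Sh}$ interpret one? If $T$ trace defines an ordered field, does some $M^{\rm Sh}$ interpret the real field?
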